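# Approximating the Minimum Number of Crossings in Circular Graph Layouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular layout places the vertices of a graph on a circle and draws its edges as chords. Choosing the vertex order with the fewest crossings is NP-hard. The known approximation guarantees either restrict the graph or contain the sum of the squared vertex degrees as an additive term, which can be quadratic even when no crossing is needed. We give a randomized polynomial-time algorithm that computes, for every $n$-vertex graph, a circular layout with $O((\mathrm{OPT}+n)\log n\log\log n)$ crossings. This is an $O(\log n\log\log n)$-approximation for 3-connected graphs, and it improves the previous bound even for bounded degree. We then remove the additive term and obtain an $O(\log^3 n\log\log n)$-approximation for all graphs. The problem is at least as hard to approximate as Minimum Linear Arrangement, and its two-sided variant with a fixed vertex order is as hard to approximate as Min-UnCut.

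## 1 Introduction

In a circular layout the cyclic order of the vertices decides which edges cross. The smallest number of crossings over all orders is the *outerplanar crossing number* $\operatorname{ocr}(G)$, also called the convex or one-page crossing number. Computing it is NP-hard [20]. It is fixed-parameter tractable in the number of crossings [3], and in practice the order is chosen by heuristics, see, e.g., [4].

Gansner and Koren [15] improve a circular layout by moving some edges to the outside of the circle. Klute and Nöllenburg [17] optimize such *two-sided* layouts when each outer edge may have at most $k$ crossings. They take the vertex order as given, and name its choice as a task that remains. We study how well this task can be solved in polynomial time.

Shahrokhi, Sýkora, Székely and Vrťo [24] gave an $O(\log^2 n)$-approximation under restrictions on the input graph. For bounded degree, the recursive bisection algorithms of Leighton and Rao [19] and of Even, Guha and Schieber [10], combined with the cuts of Arora, Rao and Vazirani [2], give $O((\operatorname{ocr}(G)+n)\log^2 n)$ crossings. For general degrees, this line of work replaces the term $n$ by $\sum_v\deg(v)^2$ [18, 25]. That term is quadratic for a fan, which needs no crossing at all.

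For unrestricted drawings in the plane, Chuzhoy and Tan [9] achieve a subpolynomial ratio on graphs of low degree. Their result does not transfer, because forcing the vertices onto one face requires an apex of very high degree. To our knowledge, no polylogarithmic approximation of $\operatorname{ocr}(G)$ has been published for general graphs.

**Contribution.** We compute a circular layout with
$$O\big((\operatorname{ocr}(G)+n)\log n\log\log n\big)$$
crossings for every graph, whatever its degrees (Theorem 11). From this we derive an $O(\log^3n\log\log n)$-approximation for all graphs, with no additive term (Theorem 14).

The main structural result is that every layout has a triangulation whose *squared* piercing numbers sum to $O(\operatorname{cr}+n)$, where $\operatorname{cr}$ is its number of crossings. This is an $\ell_2$ counterpart of a bound of Firman, Gutowski, Kryven, Okada and Wolff [14] on the maximum piercing number, and we use their splitting framework. It has two consequences.

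First, the squared cut sizes of a Gomory–Hu tree sum to $O(\operatorname{ocr}(G)+n)$. We can therefore decompose the graph into instances that each have only one vertex of problematic degree (Section 2), and that vertex can be handled as a linear arrangement problem. Second, recursive bisection can be charged to the triangulation, at the loss of a factor $\log\log n$ instead of $\log n$. The algorithms are in Section 4. Section 3 shows that constant ratios are unlikely, both for our problem and for two-sided layouts with a fixed order.

Several tools are adapted from earlier work. Rerouting the edges of contracted clusters along paths is used in [9], and reducing a crossing problem along small vertex cuts in [8]. Weighting a bisection by estimated crossings appears in [10]. Spreading metrics are due to [11], and we round them as in [12].

## 2 Preliminaries

Input graphs are simple. Multigraphs, without loops, occur as auxiliary objects. A *layout* is a cyclic order of the vertices, and we often cut it open into a linear order. Two edges *cross* if their four endpoints are distinct and alternate. For a given layout, $c(e)$ is the number of edges crossing $e$.

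**Problem 1 (Circular Crossing Minimization).** Given a graph $G$, find a layout with the minimum number $\operatorname{ocr}(G)$ of crossings.

Deleting one edge per crossing leaves an outerplanar graph, so a graph with $n$ vertices has at most $2n+\operatorname{ocr}(G)$ edges. Layouts of components and blocks can be combined without new crossings. We may thus assume that $G$ is connected or biconnected.

**Lemma 1.** *If the ends of two vertex-disjoint paths alternate in a layout, then an edge of one path crosses an edge of the other. In particular, suppressing a vertex of degree two does not increase the number of crossings.*

*Proof.* Drawn with chords, the paths are two curves in a disk with alternating ends on its boundary. They meet, and not at a vertex. For the second statement, an edge crossing the new edge crosses one of the two edges it replaces. ∎

### 2.1 Problem transformation

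A *Gomory–Hu tree* of a connected graph $G$ is a tree $T$ on $V(G)$ such that, for every tree edge $uv$, the two components of $T-uv$ form a minimum $u$–$v$ edge cut of $G$. It can be computed in polynomial time [16]. Let $\lambda_{uv}$ be the size of this cut, and put
$$\Lambda=\sum_{uv\in E(T)}\lambda_{uv}^2 .$$
The *branches* at a vertex $h$ are the components of $T-h$. The *torso* $H_h$ is the multigraph obtained from $G$ by contracting each branch into the tree neighbor $x$ of $h$ that it contains. In $H_h$ the vertex $x$ has degree $\lambda_{hx}$.

**Lemma 2.** *Layouts of all torsos, with $X$ crossings in total, can be combined in polynomial time into a layout of $G$ with at most $X+\Lambda$ crossings.*

*Proof.* Root $T$. To order the subtree of $h$, cut the layout of $H_h$ at the parent of $h$, delete the parent, and replace each child by the order of its subtree. At the root, cut anywhere. Every branch becomes an arc of the circle, and contracting the branches at $h$ gives back the layout of $H_h$.

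Consider two crossing edges and the paths in $T$ between their endpoints. These paths intersect, since otherwise some branch would contain both ends of one edge and no end of the other. If they share a tree edge, then both edges lie in its cut. There are at most $\Lambda$ such pairs. Otherwise the paths share exactly one vertex $h$. The four endpoints then lie in distinct vertices of $H_h$, and the two edges cross there. ∎

### 2.2 Balanced cuts and ultrametrics

We use two known algorithms.

**Fact A** (Arora, Rao and Vazirani [2]). *There are a constant $\theta\in[2/3,1)$ and a randomized polynomial-time algorithm for the following task. The input is a multigraph with nonnegative integer vertex weights, whose size and total weight are polynomial in $n$, and which has a cut with at most $2/3$ of the weight on each side. With high probability, the output is a cut with at most a fraction $\theta$ of the weight on each side, whose size is $O(\sqrt{\log n})$ times that of the smallest such $2/3$-balanced cut.*

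The weighted form follows from the unweighted one by attaching to each vertex, through edges of large capacity, a number of leaves proportional to its weight.

**Fact B** (Fakcharoenphol, Rao and Talwar [12]). *Given a metric $d$ on $n$ points and a multiset $E$ of pairs, one can compute in polynomial time an ultrametric $d'\ge d$ with $\sum_{E}d'(u,v)=O(\log n)\sum_E d(u,v)$.*

In the leaf order of the tree representing $d'$, every point $z$ between $u$ and $v$ satisfies $d'(u,z)\le d'(u,v)$.

## 3 Hardness of approximation

**Problem 2 (Minimum Linear Arrangement).** Given a multigraph $H$, find a bijection $\sigma\colon V(H)\to\{1,\dots,|V(H)|\}$ minimizing $\sum_{uv\in E(H)}|\sigma(u)-\sigma(v)|$.

This problem has an $O(\sqrt{\log n}\log\log n)$-approximation [6, 13]. Under the Small Set Expansion Hypothesis it is NP-hard to approximate within any constant [23]; see [5] for recent hardness results on such layout problems.

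**Theorem 3.** *Let $r\ge1$. A polynomial-time algorithm that finds layouts with at most $r(\operatorname{ocr}(G)+|V(G)|)$ crossings yields an $O(r)$-approximation for Minimum Linear Arrangement.*

*Proof.* Let $H$ be connected, with $M\ge1$ edges and optimum $L\ge M$. To construct $G$, subdivide each edge once. Attach to each original vertex $v$, by one edge each, $\deg_H(v)$ paths of $\lceil M/\deg_H(v)\rceil$ new vertices, called *pins*. Join a new vertex $h$ to all pins by *spokes*. Each $v$ has between $M$ and $2M$ pins, and $G$ has $O(M^2)$ vertices and edges.

List $h$ first and then, in an optimal order of $H$, one block per vertex $v$. The block consists of the paths of $v$, then $v$, then the subdivision vertices of its edges to later vertices. Edges between pins are uncrossed. The subdivided edges cross spokes at most $2ML$ times, and there are $O(M^2)$ other crossings. Hence $\operatorname{ocr}(G)=O(ML)$.

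Conversely, cut a layout with $X$ crossings at $h$, and let $\varphi(a)$ be the number of pins before $a$. For an edge $ab$ that is not a spoke, $|\varphi(a)-\varphi(b)|$ exceeds the number of spokes crossing it by at most one. The sum $D$ of these differences is thus at most $X+O(M^2)$.

Choose independently for each $v$ a uniformly random pin $y_v$. It lies on each path of $v$ with probability $1/\deg_H(v)$, so the triangle inequality gives
$$\mathbb E\sum_{uv\in E(H)}|\varphi(y_u)-\varphi(y_v)|\le D .$$
Order $V(H)$ by the chosen pins. Each pin is chosen with probability at most $1/M$, so the expected cost is at most $M+D/M=O(rL)$. Conditional expectations make the choice deterministic. ∎

In a two-sided layout each edge is assigned to the inside or the outside of the circle, and only edges on the same side can cross. If the order is free, deciding whether zero crossings suffice is NP-complete [7], so no approximation ratio is possible. If the order is fixed, the problem is NP-hard [21]. It is then an instance of *Min-UnCut*: 2-color a graph with the fewest monochromatic edges. This gives an $O(\sqrt{\log n})$-approximation [1]. The fixed-order problem is in fact as hard as Min-UnCut in general, for which a recent preprint [22] shows every constant ratio to be NP-hard.

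**Theorem 4.** *For every fixed $\varepsilon\in(0,1]$, an $r$-approximation for two-sided crossing minimization with a fixed order yields a $(1+\varepsilon)r$-approximation for Min-UnCut.*

*Proof.* Let $H$ have $M$ edges and optimum $U\ge1$, and put $W=\lceil M^2/\varepsilon\rceil$. Give each vertex $v$ its own arc, containing two families $A_v,B_v$ of $W$ nested chords each, where every chord of $A_v$ crosses every chord of $B_v$. Orient the edges of $H$ arbitrarily. For each edge $uv$ add a *connector*, which starts below all of $A_u$ and none of $B_u$, and ends below all of $B_v$ and none of $A_v$.

Given an optimal coloring, put $A_v$ on the side named by the color of $v$ and $B_v$ on the other side. The connector of a bichromatic edge can avoid both of its families. Hence $WU+M^2\le(1+\varepsilon)WU$ crossings suffice.

Given an assignment with $X$ crossings, choose $a_v\in A_v$ and $b_v\in B_v$ uniformly, and color $v$ by the side of $a_v$. If $uv$ is monochromatic, then $a_v$ and $b_v$ are on the same side, or the connector is on the side of $a_u$ or of $b_v$. A crossing between $A_v$ and $B_v$ thus contributes at most $M/W^2\le1/W$ monochromatic edges in expectation. A crossing of a connector with a family contributes at most $1/W$. The expected cost is at most $X/W$, and conditional expectations apply again. ∎

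## 4 Algorithms for Circular Crossing Minimization

### 4.1 Notation and definitions

Number the vertices $1,\dots,N$ along a layout, and write $(x,y)$ and $[x,y]$ for open and closed intervals of vertices. An edge $ab$ with $a<b$ *covers* the vertices in $(a,b)$, and it covers a set if it covers all its members. It *passes over* the gaps between consecutive vertices of $[a,b]$.

Let $x<y$. An edge *pierces* $xy$ if it has one end in $(x,y)$ and the other outside $[x,y]$. The number of these edges is $w(xy)$. An edge is *under* $xy$ if both its ends are in $[x,y]$ and it does not join $x$ and $y$.

A *triangulation* is a binary tree of vertex pairs, called *links*. Its root is the pair $1N$. Each link $xy$ with $y\ge x+2$ has an *apex* $z\in(x,y)$ and children $xz$ and $zy$. We let $o(xy)$ be the number of edges under $xy$ that cover the apex, and $o(xy)=0$ if there is no apex.

For a multigraph $H$ put
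$$q(H)=\min_{p\in V(H)}\operatorname{ocr}(H-p)+\sum_{v}\deg(v)^2+|V(H)|.$$
If the nonempty sets $S_j$ are pairwise disjoint, then $\sum_j q(H[S_j])\le q(H)$, as one sees by restricting a layout that attains the minimum.

### 4.2 Properties of layouts with few crossings

**Lemma 5.** *Let a layout of a multigraph have $K$ crossings, and let $P$ be the sum, over all vertex pairs, of the squared number of edges joining them. There is a triangulation with*
$$\sum_{\text{links }xy}\big(w(xy)^2+o(xy)^2\big)=O(K+P).$$

*Proof.* We choose the apex of a link $xy$. Put $w=w(xy)$. Until the final summation, only edges under $xy$ are counted as covering.

Let $z_1\le\dots\le z_w$ be the ends in $(x,y)$ of the piercing edges, and let $I_0=[z_{\lceil w/3\rceil},z_{\lceil2w/3\rceil}]$. If $w=0$, let $I_0$ be any single vertex of $(x,y)$. The interval $I_0$ contains at least $w/3$ of these ends. Each vertex of $I_0$ has at most $2w/3$ of them strictly on either side.

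* *Case 1:* at most $w$ edges cover $I_0$. Put $I=I_0$ and $t=0$.
* *Case 2:* otherwise, let $I=[u,v]$ be a maximal interval with $I_0\subseteq I\subseteq(x,y)$ that is covered by more than $w$ edges. Let $t$ be the number of edges under $xy$ that join $u-1$ and $v+1$.

Let $p$ edges cover $I$. In both cases $p\le2w+t$. Indeed, in Case 2 an edge covering $I$ either joins $u-1$ and $v+1$ or covers one of $[u-1,v]$ and $[u,v+1]$. Each of these two intervals is covered by at most $w$ edges, by maximality or because it contains $x$ or $y$.

Choose as apex a vertex $z\in I$ covered by the fewest edges. Write $o=o(xy)=p+p'$, and let $R$ be the sum of $c(e)$ over the $o$ edges covering $z$. We claim
$$o^2\le24R+2t^2. \tag{1}$$

Each of the $p$ edges covering $I$ crosses at least $w/3$ piercing edges. Together they contribute at least $pw/3\ge p(p-t)/6$ to $R$.

The other $p'$ edges each have an end in $I$. Sort them as $e_1,\dots,e_{p'}$ by non-increasing length, and let $z'\in I$ be an end of $e_j$. An edge covering $z'$ either crosses $e_j$, or is longer than $e_j$ and covers $z$. By the choice of $z$,
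$$p+p'\le c(e_j)+p+(j-1).$$
So these edges contribute at least $p'^2/2$ to $R$. Now (1) follows from $o^2\le2p^2+2p'^2$ and $p^2\le2p(p-t)+t^2$.

Let $a$ and $b$ count the ends $z_i$ strictly to the left and to the right of $z$. Then $w(xz)\le a+o$ and $w(zy)\le b+o$. In Case 1 we have $a^2+b^2\le\frac23w^2$, and we use $(a+o)^2\le\frac98a^2+9o^2$ and the same bound for $b$. In Case 2 we have $a,b\le w<o$. Either way,
$$w(xz)^2+w(zy)^2\le\tfrac34w^2+18o^2. \tag{2}$$

An edge that covers the apex is under neither child. So each edge contributes to $R$, and each class of parallel edges to $t$, for at most one link. Summing (1) gives $\sum o^2\le48K+2P$. The root is not pierced, so summing (2) gives $\sum w^2\le72\sum o^2$. ∎

The next lemma is what allows us to dispense with degree bounds. It needs $G$ to be simple.

**Lemma 6.** *Every Gomory–Hu tree of a connected $n$-vertex graph $G$ satisfies $\Lambda=O(\operatorname{ocr}(G)+n)$.*

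*Proof.* Apply Lemma 5 to an optimal layout with $K$ crossings. Here $P=|E(G)|\le2n+K$.

For a link $xy$, consider the edges with both ends in $[x,y]$. Let $\gamma(xy)$ be the smallest number of them passing over a single gap of $[x,y]$, and call such a gap *best*. Links without an apex have $\gamma\le1$. For a link with apex $z$,
$$\gamma(xy)\le1+o(xy)+\min\{\gamma(xz),\gamma(zy)\},$$
because an edge that is counted for $xy$ but not for the child either covers $z$ and is under $xy$, or is the edge $xy$. Therefore
$$\gamma(xy)^2\le3(1+o(xy))^2+\tfrac34\big(\gamma(xz)^2+\gamma(zy)^2\big).$$
Summing over all links yields $\sum\gamma^2=O(K+n)$.

List the vertices starting with $1$ and $n$, followed by the apexes in preorder. Let $z$ be the apex of $xy$. The vertices between a best gap of $xz$ and a best gap of $zy$ form a set that contains $z$ and no vertex listed earlier. At most
$$\kappa_z=w(xy)+o(xy)+\gamma(xz)+\gamma(zy)$$
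edges leave this set. The vertex $n$ is separated from $1$ by $\kappa_n=\gamma(1n)$ edges. We have $\sum\kappa_z^2=O(K+n)$.

Fix $k\ge1$ and keep only the tree edges with $\lambda\ge k$. No cut of size less than $k$ separates two vertices in one component of this forest, since it would separate the ends of one of its edges. So in each component, all vertices but the first one listed have $\kappa_z\ge k$. Thus the number of tree edges with $\lambda\ge k$ is at most the number of vertices with $\kappa_z\ge k$. Multiplying by $2k-1$ and summing over $k$ gives $\Lambda\le\sum\kappa_z^2$. ∎

**Lemma 7.** *Every multigraph $H$ has a family $\mathcal F$ of edge sets with $\sum_{F\in\mathcal F}|F|^2=O(q(H))$ and the following properties. The edges at any vertex form a member of $\mathcal F$. If a set $S\subseteq V(H)$ has weights of positive total, none exceeding a third of it, then $H[S]$ has a cut with at most $2/3$ of the weight on each side that is contained in the union of six members of $\mathcal F$.*

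*Proof.* Let $p$ attain the minimum in $q(H)$. Delete the edges at $p$, and apply Lemma 5 to an optimal layout of the resulting multigraph. Note that $P\le\sum_v\deg(v)^2$. Let $\mathcal F$ contain the set of piercing edges of each link and the set of all edges of $H$ at each vertex.

Give weight zero to the vertices outside $S$. Descend from the root as long as the open interval of a child has more than half of the weight. We stop at a link $xy$ with apex $z$ such that $(x,z)$, $(z,y)$ and the complement of $[x,y]$ each have at most half of the weight. Together with $\{x\},\{y\},\{z\}$ these sets partition the vertices. Every edge between two of them pierces $xz$ or $zy$, or is incident to $x$, $y$, $z$ or $p$.

Finally, group the six sets into two sides. If one of them has at least a third of the weight, take it alone. Otherwise collect sets until a third is reached. ∎

### 4.3 An algorithm with an additive linear term

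In Lemmas 8 and 9, the size of the input is polynomial in $n$. We first give an algorithm for the case that squared degrees are affordable. It also handles *stubs*, which are half-edges attached to vertices. In a linear order, an edge crosses a stub if it covers the vertex of the stub.

**Lemma 8.** *Given a multigraph $H$ with $s$ stubs, we can compute in randomized polynomial time a linear order with $O(q(H)\log n\log\log n+s^2)$ crossings, including those between edges and stubs.*

*Proof.* Write $q=q(H)$. We describe a *pass*, which receives an order $\sigma$ and returns a new order. With $c(e)$ measured in $\sigma$, put
$$\Phi(v)=1+\deg(v)^2+\sum_{e\ni v}c(e).$$
Then $q(H[S])\le\Phi(S)$ for every $S$. Also, $\Phi(V)$ is at most $q$ plus four times the number of edge crossings of $\sigma$.

To *split* a vertex set with respect to given weights, we proceed as follows. If it is a singleton or has weight zero, we leave it unchanged. If some vertex has more than a third of the weight, we cut off that vertex. Otherwise we apply Fact A. Each resulting part is a singleton or has at most a fraction $\theta$ of the weight.

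The pass recursively processes sets with at least two vertices, called *pieces*, starting with $V=V(H)$. For a piece $S$, let $\mu(S)$ count the stubs in $S$ and the edges leaving $S$. First split $S$, weighting each vertex by its contribution to $\mu(S)$. Then split each part with respect to $\Phi$. Order the at most four resulting children recursively, and concatenate the orders. Let $\delta(S)$ be the number of edges between different children.

*Counting crossings.* Each edge is cut at one piece. The pieces of two crossing edges are nested, and the edge with the larger piece is cut at the smaller piece or leaves it. A stub that crosses an edge lies in the piece of that edge. So there are at most $\sum_S\delta(S)(\delta(S)+\mu(S))$ crossings.

A child $S'$ of $S$ that is itself a piece inherits at most $\theta\mu(S)$ of the stubs and leaving edges of $S$, and gains at most $\delta(S)$ new ones. Summing over these children,
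$$\sum_{S'}\mu(S')^2\le\tfrac{1+\theta}2\,\mu(S)^2+O(\delta(S)^2).$$
Hence $\sum_S\mu(S)^2=O(s^2+\sum_S\delta(S)^2)$, and the same bound holds for the number of crossings.

*Bounding the cuts.* Let $\mathcal F$ be the family of Lemma 7 for $H$. For each piece $S$ choose $F_S\in\mathcal F$ with the most edges in $H[S]$, and put
$$\tau(S)=\min\big\{|F_S\cap E(H[S])|,\ \sqrt{\Phi(S)}\big\}.$$
Apply Lemma 7 once to $H$ and once to $H[S]$. This shows that each of the at most three splits at $S$ either cuts off a vertex with $O(\tau(S))$ edges or approximates a cut of size $O(\tau(S))$. Thus $\delta(S)^2=O(\tau(S)^2\log n)$.

Group the pieces by the integer $i$ with $\theta^{1-i}\le\Phi(S)<\theta^{-i}$, and write $\phi_i=\theta^{-i}$. There are $O(\log n)$ groups, and the pieces in one group are pairwise disjoint. Fix $F\in\mathcal F$ and let $k=|F|$. The pieces of group $i$ with $F_S=F$ satisfy $\sum\tau(S)\le k$, and so
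$$\sum\tau(S)^2\le k\min\{k,\sqrt{\phi_i}\}.$$
Put $D=2+\Phi(V)\log n/q$. We distinguish three ranges.

* The groups with $\phi_i\le k^2$ contribute $O(k^2)$, by a geometric sum.
* The groups with $k^2<\phi_i\le Dk^2$ contribute $O(k^2\log D)$.
* In the remaining groups, $\tau(S)^2\le k^2<\Phi(S)/(\theta D)$. Over all $F$ together, such pieces contribute $O(\Phi(V)\log n/D)=O(q)$.

Since $\sum|F|^2=O(q)$, we get $\sum_S\tau(S)^2=O(q\log D)$. The pass therefore produces $O(q\log n\log D+s^2)$ crossings.

We run two passes. The first starts from any order and ignores the stubs. It has $\log D=O(\log n)$ and produces $O(q\log^2n)$ crossings. The second starts from this order and includes the stubs. It has $D=O(\log^3n)$, which gives the claim. ∎

Next we add one vertex of unrestricted degree. Let $H$ be a multigraph with a nonempty set $Z$ of vertices, called *pins*. In a linear order, let $\ell(z)$ be the number of edges passing over the gap directly after $z$, with $\ell(z)=0$ if $z$ is last. Let $L(H,Z)$ be the minimum of $\sum_{z\in Z}\ell(z)$ over all orders.

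**Lemma 9.** *Let $H^+$ arise from $H$ by joining a new vertex $h$ to every pin by one spoke. We can compute in randomized polynomial time a layout of $H^+$ with $O\big((q(H)+L(H,Z))\log n\log\log n\big)$ crossings.*

*Proof.* Write $L=L(H,Z)$ and $q=q(H)$. We first find a preliminary order. Minimize $\sum_{uv\in E(H)}d(u,v)$ over all pseudometrics $d$ on $V(H)$ subject to
$$\sum_{z\in U}d(v,z)\ge\frac{|U|^2-1}4\qquad(v\in V(H),\ U\subseteq Z).$$
Sorting the pins by their distance from $v$ gives a separation oracle, so this linear program can be solved in polynomial time. Its value is at most $L$. To see this, let $\varphi(v)$ count the pins before $v$ in an order attaining $L$, and take $d(u,v)=|\varphi(u)-\varphi(v)|$.

By the constraints, a ball of radius $r$ contains at most $4r+1$ pins. Increase all distances between distinct vertices by one, apply Fact B, and take the leaf order. An edge $uv$ contributes at most $4d'(u,v)+1$ to $\sum_z\ell(z)$. As $|E(H)|\le q$, this order has
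$$\sum_{z\in Z}\ell(z)=O((L+q)\log n). \tag{3}$$

We now cut this order into *slabs*. Let $z_1,\dots,z_s$ be the pins from left to right. For $0<i<s$, position $i$ is the gap after $z_i$, and $\ell_i=\ell(z_i)$. Positions $0$ and $s$ are the two ends of the order, and $\ell_0=\ell_s=0$. Scan the positions by non-decreasing $\ell_i$, and select $i$ unless an already selected position $j$ has $|i-j|\le\ell_i$. Both ends are selected.

Two consecutive selected positions $j<j'$ bound a slab with $t=j'-j$ pins. The selection rule gives $\ell_j,\ell_{j'}<t$, and $\ell_i\ge\min\{i-j,j'-i\}$ for $j<i<j'$. Hence $t^2\le1+4\sum_{j<i<j'}\ell_i$. By (3), the sum of $t^2$ over all slabs is $O((L+q)\log n)$.

Say that an edge *touches* a slab if it is a spoke into the slab or passes over one of its two boundaries. At most $3t$ edges touch a slab. Reorder each slab by Lemma 8, treating the touching edges that end in it as stubs. Keep the slabs in their order, and put $h$ in front.

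Lemma 8 accounts for every crossing that involves an edge within a slab. Since $q$ is superadditive, there are $O(q\log n\log\log n+\sum t^2)$ of these. In any other crossing, an edge between different slabs covers an end of the second edge, and both touch the slab containing that end. There are at most $\sum9t^2$ such pairs. ∎

We apply Lemma 9 to the torsos. In $H_h$, subdivide every edge $g$ at $h$ by a pin $z_g$, and then delete $h$. Call the result $H'_h$ and its set of pins $Z_h$.

**Lemma 10.** $\displaystyle\sum_h\big(q(H'_h)+L(H'_h,Z_h)\big)=O(\operatorname{ocr}(G)+\Lambda)$.

*Proof.* Fix an optimal layout of $G$ with $K$ crossings, and root $T$. Consider a tree neighbor $x$ of $h$ and its branch $X$. By Menger's theorem there are $\lambda_{hx}$ edge-disjoint $x$–$h$ paths. Each uses exactly one of the $\lambda_{hx}$ edges leaving $X$. Their initial segments connect $x$ to the ends of these edges inside $G[X]$.

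These segments let us represent the edges of $H'_h$ by pairwise edge-disjoint paths of $G-h$. An edge between two branches is extended by its segments at both ends. If $g=ha$ with $a\in X$, then the edge $z_gx$ is represented by the segment from $a$ to $x$, which may be trivial.

*The terms $q$.* The squared degrees and vertex numbers of all $H'_h$ sum to $O(\Lambda)$, as each tree edge belongs to two torsos. Delete the parent of $h$ from $H'_h$, if there is one. Place the children of $h$ as in the layout of $G$, and put each pin directly after its neighbor, or last if it has none. The edges at pins are then uncrossed.

Two crossing edges of this layout involve four distinct children, so their paths are vertex-disjoint. By Lemma 1, two edges of these paths cross in $G$. The lowest common ancestor of the four endpoints of those two edges is $h$. As the paths are edge-disjoint, each crossing of $G$ is charged at most once over all $h$. Hence $\sum_hq(H'_h)\le K+O(\Lambda)$.

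*The terms $L$.* Cut the layout of $G$ at $h$, and place all tree neighbors of $h$ at their own positions. For $g=ha$, place $z_g$ at the position of $a$, directly after $a$ if $a$ is a tree neighbor. Let $a$ lie in the branch of $x$.

Consider an edge that passes over the gap after $z_g$ and is not incident to $x$. Its path avoids $h$ and $a$ and has its ends on different sides of $a$, so it contains an edge crossing $g$. Therefore $\ell(z_g)\le c(g)+\lambda_{hx}$. At most $\lambda_{hx}$ edges join $h$ to the branch of $x$. Summing over all pins of all torsos gives at most $4K+2\Lambda$. ∎

**Theorem 11.** *A randomized polynomial-time algorithm computes, for every $n$-vertex graph $G$ and with high probability, a layout with*
$$O\big((\operatorname{ocr}(G)+n)\log n\log\log n\big)$$
*crossings. It is an $O(\log n\log\log n)$-approximation for 3-connected graphs and, for fixed $\varepsilon>0$, for graphs with at least $(2+\varepsilon)n$ edges.*

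*Proof.* Let $G$ be connected with at least two vertices, and compute a Gomory–Hu tree. Apply Lemma 9 to each pair $(H'_h,Z_h)$. Suppress the pins by Lemma 1, and combine the torsos by Lemma 2. The bound follows from Lemmas 10 and 6.

In both special cases $n=O(\operatorname{ocr}(G))$. For the second, use $\operatorname{ocr}(G)\ge|E(G)|-2n$. In a 3-connected graph every uncrossed edge joins consecutive vertices, so $2\operatorname{ocr}(G)\ge|E(G)|-n\ge n/2$. ∎

### 4.4 An approximation algorithm for all graphs

To remove the term $n$, we apply Theorem 11 only to graphs of total size $O(K)$, where $K=\operatorname{ocr}(G)$. Assume that $G$ is biconnected and has at least three vertices. For a connected graph $A$ let $\beta(A)=|E(A)|-|V(A)|+1$. This quantity is additive when two graphs are glued along an edge.

We use the decomposition by clique separators [26]. If $uv$ is an edge and $G-\{u,v\}$ is disconnected, replace $G$ by the graphs $G[C\cup\{u,v\}]$ for the components $C$ of $G-\{u,v\}$, and recurse. The final graphs are the *atoms*. They are biconnected induced subgraphs that remain connected when both ends of any one edge are deleted.

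Let $\mathcal T$ have the atoms and the edges of $G$ as nodes, with each atom adjacent to its edges. By induction over the decomposition, $\mathcal T$ is a tree, and the nodes containing a vertex $v$ form a subtree $\mathcal T_v$. The leaves of $\mathcal T_v$ are edges.

**Lemma 12.** *In every layout, the uncrossed edges at $v$ lie on one path of $\mathcal T_v$.*

*Proof.* Cut the layout at $v$. Let $va$ and $va'$ be the first and the last uncrossed edge at $v$, and let $vb$ be another. By Lemma 1, $a$ and $a'$ lie in different components of $G-\{v,b\}$.

Suppose that the path in $\mathcal T_v$ from $va$ to $va'$ misses the node $vb$. Every atom on it remains connected after deleting $v$ and $b$. Consecutive atoms share an edge at $v$ other than $vb$, and hence a vertex other than $v$ and $b$. This connects $a$ to $a'$ in $G-\{v,b\}$, a contradiction. ∎

An *ear* at an edge $e$ of a graph is a biconnected outerplanar subgraph that has $e$ on its outer cycle and meets the rest of the graph only in $e$ and its ends.

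**Lemma 13.** *In polynomial time we can either find a crossing-free layout of $G$, or cut $G$ along edges, called seams, into parts with the following properties.*

1. *Layouts of the parts in which all seams join consecutive vertices can be merged without new crossings.*
2. *Each part consists of a biconnected graph $R$, its region, and ears at edges of $R$. Each edge of $R$ has at most one ear. Each vertex of $R$ is incident to at most two edges that have an ear.*
3. *Each seam of a part is an outer edge of an ear and is not in $R$. Each ear contains at most one seam.*
4. *The regions are edge-disjoint, and $\sum_R\beta(R)=O(K)$.*

*Proof.* For each $v$ choose a longest path $P_v$ in $\mathcal T_v$. By Lemma 12, the number of edges at $v$ that are not on $P_v$ is at most the number of crossed edges at $v$ in an optimal layout. These numbers sum to at most $4K$.

Regard $\mathcal T_v$ as rooted at the whole path $P_v$. An atom $A$ has $\deg_A(v)-2$ children if it lies on $P_v$, and one more otherwise. Let $f(A)$ be the number of vertices $v$ of $A$ with $A\notin P_v$. Counting the edges off the paths by their parents gives
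$$\sum_A\big(2(\beta(A)-1)+f(A)\big)\le4K. \tag{4}$$

*Marking atoms.* Mark every atom that is not a cycle or has $f(A)>0$. By (4), the marked atoms have $\sum\beta(A)\le4K$.

Next, for every edge $e$ that lies in at least three atoms, mark all these atoms. Fix an end $v$ of $e$. At most two of the atoms lie on $P_v$, so at most two are newly marked. Some atom $A$ off $P_v$ is a child of $e$ in $\mathcal T_v$, and the pair $(A,v)$ determines $e$. By (4) there are at most $4K$ such edges, so at most $8K$ cycles are added.

If no atom is marked, then $G$ consists of cycles glued along edges in a tree-like way, with each edge in at most two cycles. It is outerplanar and we are done.

Otherwise let $\mathcal S$ be the smallest subtree of $\mathcal T$ containing the marked atoms. Mark all atoms of degree at least three in $\mathcal S$. There are fewer of these than leaves of $\mathcal S$. The marked atoms and their edges induce a subforest of $\mathcal T$. Its components, and the corresponding subgraphs of $G$, are the *regions*.

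Every node of $\mathcal S$ outside the regions has degree two in $\mathcal S$. These nodes thus form paths, each of which starts and ends with an atom and connects two regions. There are fewer such paths than regions. Whenever a path consists of a single atom, mark that atom too, which merges two regions. In total we have added $O(K)$ cycles, and (4.) follows from the additivity of $\beta$.

*Cutting into parts.* On each remaining path choose an edge node as a seam. It lies in exactly two atoms. Cut $\mathcal T$ at all seams, keeping each seam on both sides. The resulting subtrees define the parts, and each contains exactly one region. The two sides of a seam share only the seam and its ends, so they can be drawn on opposite sides of its chord. This proves (1.).

Removing the region from the subtree of a part leaves subtrees whose atoms are unmarked, each attached at an edge of the region. Unmarked atoms are cycles, and their edges lie in at most two atoms. So these subtrees are ears, with at most one per edge. An ear meets $\mathcal S$ in at most one of the paths above, which gives (3.).

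Finally, let $e$ be an edge of the region at $v$ that has an ear. The atom of that ear containing $e$ is unmarked and thus lies on $P_v$. A path in a tree meets at most two components of the complement of a subtree. This completes (2.). ∎

**Theorem 14.** *Circular Crossing Minimization has a randomized polynomial-time $O(\log^3n\log\log n)$-approximation on all $n$-vertex graphs.*

*Proof.* Treat each block with at least three vertices separately, and apply Lemma 13. Consider a part with region $R$.

*Shrinking the region.* The vertices of degree at least three divide $R$ into paths whose inner vertices have degree two. If $R$ is a cycle, use one arbitrary vertex to divide it. On each such path with more than two inner vertices, replace the subpath from the first to the last inner vertex by a single edge. The resulting graph $R'$ is simple and has $O(\beta(R))$ vertices and edges. By Lemma 1, $\operatorname{ocr}(R')\le\operatorname{ocr}(R)$. Compute a layout of $R'$ by Theorem 11, and let $X$ be its number of crossings.

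*Finding a light gap.* For an edge $f=uv$ of $R'$, let $G_f$ be the path of $R$ that it represents, together with the ears on that path. Following the outer cycles of the ears gives a crossing-free linear order of $G_f$ from $u$ to $v$, in which seams join consecutive vertices. We claim that this order has a gap, not between the ends of a seam, with at most $\omega=2+\log_2n$ edges passing over it.

Let $e$ be the first edge of the path. If $e$ has no ear, take the gap between its ends. Otherwise walk from $e$ through the inner faces of its ear. Leave the first face through an edge that neither is the seam nor has the seam behind it. This is possible because the face has at least two edges besides $e$. Leave each later face through an edge with the fewest faces behind it.

The number of faces ahead at least halves in each later step. So the walk visits at most $\omega$ edges and ends at an outer edge that is not a seam. Exactly the visited edges pass over the gap between the ends of this outer edge, which proves the claim.

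*Expanding the layout.* Cut the order of $G_f$ at this gap into a *half* that belongs to $u$ and a half that belongs to $v$, not counting $u$ and $v$ themselves. Each vertex $v$ of $R'$ has at most two nonempty halves. This follows from Lemma 13 if $\deg_R(v)\ge3$, and otherwise $v$ has degree two in $R'$.

Form a block $B_v$ by placing these halves on the two sides of $v$, each in its order away from $v$. Replace $v$ by $B_v$ in the layout of $R'$. Seams still join consecutive vertices.

An edge inside $B_v$ has both ends in the interval formed by $v$ and one half, say of $G_f$. Any edge crossing it has an end in that half, so it belongs to $G_f$. The two edges would then also cross in the order of $G_f$, which is impossible. So only edges between blocks are crossed, and each edge of $R'$ gives rise to at most $\omega$ of them.

Crossings that involve four distinct blocks number at most $\omega^2X$. If two crossing edges both have an end in $B_v$, then one of these ends is not $v$. At most $2\omega$ edges leave $B_v$ from a vertex other than $v$, and at most $\omega\deg_{R'}(v)$ leave it altogether. The part therefore has at most $\omega^2(X+4|E(R')|)$ crossings.

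*Summing up.* The regions are edge-disjoint, so $\sum_R\operatorname{ocr}(R)\le K$. Also $\sum_R\beta(R)=O(K)$. By Theorem 11 and Lemma 13, the merged layout has
$$O\Big(\omega^2\log n\log\log n\sum_R\big(\operatorname{ocr}(R)+\beta(R)\big)\Big)=O(K\log^3n\log\log n)$$
crossings. Repeating each call to Fact A $O(\log n)$ times, and keeping the smallest balanced cut, makes all calls succeed with high probability. ∎

Fact A is the only source of randomness. With the deterministic cuts of Leighton and Rao [19], Theorems 11 and 14 hold deterministically at the cost of one more factor $\log n$.

## 5 Open questions

The factor $\log^2n$ between Theorems 11 and 14 comes entirely from cutting ears open. Can it be avoided? Within Theorem 11, the factor $\log n$ in Lemma 8 is the square of the ratio for balanced cuts, and we do not know whether this squaring is necessary.

Lemma 6 fails for graphs with weighted edges, so the approximability of that version remains open. We have not implemented our algorithms. It would be interesting to see whether the decomposition into torsos and slabs improves ordering heuristics in practice, in particular as a first step before the two-sided optimization of [15, 17].
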